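\documentclass[aps,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}

\title{Sharp limits on the continuity of $\psi$-epistemic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a quantum state describes knowledge of an underlying real state, then nearby quantum states should correspond to similar probability distributions. How similar can they be? Patra, Pironio, and Massar excluded a form of continuity in dimension $d\geq3$, using a separability assumption about many copies. We consider one system, make no auxiliary assumption, and determine the best possible modulus of continuity in fidelity. For states with $|\langle\psi|\phi\rangle|=1-\delta$, the optimal classical infidelity is $\min\{1,d^2\delta\ln(e+1/(d^2\delta))\}$, up to universal constant factors, for all $d\geq2$ and all $\delta$. The lower bound uses only projective measurements, and the matching model reproduces all POVMs. For a qubit with projective measurements we find the optimum exactly. The logarithm yields a no-go theorem for a single qubit: no model has a classical infidelity bounded by a constant multiple of the quantum one, even near one state.
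\end{abstract}
\maketitle

\emph{Introduction.}
A Liouville distribution expresses incomplete knowledge of a point in phase space. The epistemic view of quantum theory gives the same role to the quantum state. Part of its appeal is that it explains why close quantum states are hard to tell apart: they would describe nearly the same ensemble. This paper determines how far that explanation can go.

We use the framework of \cite{HS}. A system has an ontic state $\lambda$ in a measurable space $\Lambda$. Preparing the pure state $\psi$ samples $\lambda$ from a probability measure $\mu_\psi$, and a measurement $M=\{M_j\}$ then gives outcome $j$ with probability $\xi(j|M,\lambda)$. The model reproduces $M$ if $\int\xi(j|M,\lambda)\,d\mu_\psi=\langle\psi|M_j|\psi\rangle$ for all $\psi$ and $j$. If a state has several preparation procedures, we fix any one of them. For finitely many states we write $p_\psi$ for the densities with respect to a common dominating measure $m$, which always exists. The model is \emph{$\psi$-ontic} if distinct states have mutually singular measures, and \emph{$\psi$-epistemic} otherwise.

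There are $\psi$-epistemic models in every finite dimension \cite{LJBR,ABCL}, so a no-go theorem needs a further hypothesis. Pusey, Barrett, and Rudolph used preparation independence \cite{PBR}. Patra, Pironio, and Massar (PPM) proposed continuity instead \cite{PPM}; see also Sec.~12 of \cite{LeiferReview}. They call a model \emph{$\delta$-continuous} if, for each $\psi$, the states $\phi$ with $|\ip\psi\phi|\geq1-\delta$ have ontic states in common. They showed that this requires $\delta<1-\sqrt{(d-1)/d}\approx1/(2d)$. To exclude every $\delta>0$ they needed $d\geq3$, arbitrarily many copies, and a separability assumption.

Later work on single systems has mostly bounded the overlap $\int\min(p_\psi,p_\phi)\,dm$. The overlap was first shown to fall far below its quantum counterpart for nearly orthogonal states \cite{BCLM,Leifer14,Branciard}. Recently Saha, Ray, Manna, and Leifer found families of states with $\delta=O(\ln d/d)$ whose mean overlap vanishes as $d\to\infty$. They also gave a model with overlap at least $0.15$ for $\delta$ up to order $d^{-3}$ \cite{SRML}. For a qubit, the Kochen--Specker model \cite{KS} has the largest possible overlap, though a generalized overlap shows a finite gap once non-projective measurements are allowed \cite{RCS}. These results do not determine what happens when $\delta\to0$ at fixed $d$, which is the limit that defines continuity.

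We settle this question for the classical fidelity. Theorem~1 is a no-go theorem from continuity that needs one qubit and no separability. Theorems~2 and~3 give the optimal modulus of continuity in every dimension, up to universal constants. Appendix~C compares these results with those of PPM and strengthens their theorem on separable models.

\emph{Continuity bounds for $\psi$-epistemic models.}
The classical counterpart of $|\ip\psi\phi|$ is the fidelity
\begin{equation}
F(\psi,\phi)=\int\sqrt{p_\psi p_\phi}\,dm=1-\tfrac12\big\|\sqrt{p_\psi}-\sqrt{p_\phi}\big\|_2^2 .
\end{equation}
It vanishes exactly when the two distributions do not overlap. We call $1-|\ip\psi\phi|$ the distance between $\psi$ and $\phi$.

\begin{definition}[Regularity]
A model is regular at $\psi$ if there is a finite $L$ such that $1-F(\psi,\phi)\leq L\,(1-|\ip\psi\phi|)$ for all $\phi$.
\end{definition}

The constant $L$ may be arbitrarily large and may depend on $\psi$ and $d$. Regularity follows from differentiability in quadratic mean, the usual hypothesis under which a statistical model has finite Fisher information \cite{vdV}. It also holds in the example that motivates the epistemic view. Coherent states under homodyne detection have a Liouville model, given by their Wigner functions \cite{BRS}, and there $F=e^{-|\alpha-\beta|^2/2}=|\ip\alpha\beta|$, so $L=1$.

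Our first result excludes this behaviour for a qubit. Let $K(k)=\int_0^{\pi/2}(1-k^2\sin^2u)^{-1/2}du$ be the complete elliptic integral.

\begin{theorem}
In any model reproducing the projective measurements in dimension $d\geq2$, any two states with $\sigma=1-|\ip\psi\phi|^2>0$ satisfy
\begin{equation}\label{eq:qubit}
1-F(\psi,\phi)\;\geq\;\Phi(\sigma):=\frac12\int_0^\sigma K(\sqrt{1-x})\,dx\;\geq\;\frac\sigma4\ln\frac{16e}{\sigma}.
\end{equation}
Hence no such model is regular at any state. For $d=2$, the Kochen--Specker model has $1-F=\Phi(\sigma)$ for every pair.
\end{theorem}

\begin{proof}
For $p,q\geq0$ we have $\sqrt{pq}=\frac12\int_{\mathbb R}\min(e^{-s}p,e^sq)\,ds$. Therefore
\begin{equation}\label{eq:rep}
1-F=\frac12\int_{\mathbb R}\big(e^{-|s|}-O_s\big)\,ds,\qquad O_s=\int\min(e^{-s}p_\psi,e^sp_\phi)\,dm .
\end{equation}
For any measurement with outcomes $1,2$, the two response functions sum to one, so
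\begin{equation}\label{eq:test}
O_s\leq e^{-s}P(2|\psi)+e^sP(1|\phi).
\end{equation}
On the span of the two states, $e^{-s}\proj\psi-e^s\proj\phi$ has trace $-2\sinh s$ and determinant $-\sigma$. Let outcome $1$ correspond to its positive eigenvector, as in Helstrom's test \cite{Helstrom}. The right side of (\ref{eq:test}) is then $\cosh s-\sqrt{\sinh^2s+\sigma}$, and we obtain
\begin{equation}\label{eq:integral}
1-F\geq\int_0^\infty\Big(\sqrt{\sinh^2s+\sigma}-\sinh s\Big)ds .
\end{equation}
This integral vanishes at $\sigma=0$. The substitution $\sinh s=\cot u$ shows that its derivative in $\sigma$ is $\frac12K(\sqrt{1-\sigma})$, so it equals $\Phi(\sigma)$. Integrating the standard bound $K(\sqrt{1-x})\geq\ln(4/\sqrt x)$ \cite{DLMF} gives the second inequality in (\ref{eq:qubit}). Since $\sigma\geq1-|\ip\psi\phi|$, regularity fails as $\phi\to\psi$.

In the Kochen--Specker model, $\lambda$ is a unit vector of $\mathbb R^3$ and $p_\psi=(\mathbf n_\psi\cdot\lambda)_+/\pi$, where $\mathbf n_\psi$ is the Bloch vector and $x_+=\max(x,0)$. The measurement along $\mathbf v$ gives outcome $1$ when $\mathbf v\cdot\lambda>0$. Helstrom's test is along $\mathbf v=e^{-s}\mathbf n_\psi-e^s\mathbf n_\phi$. Wherever $p_\psi+p_\phi>0$, the sign of $\mathbf v\cdot\lambda$ is that of $e^{-s}p_\psi-e^sp_\phi$. Thus (\ref{eq:test}) is an equality for every $s$.
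\end{proof}

The ingredients of this proof are known. In particular, integrating Helstrom's bound over the prior is how Hirche and Tomamichel, following Frenkel, define quantum $f$-divergences \cite{Frenkel,HT}. The point here is that one variable $\lambda$ must perform as well as all these incompatible tests at once.

Theorem~1 also excludes smooth densities. Let $\ket{\psi_\theta}=\cos\theta\ket0+\sin\theta\ket1$. Suppose these states have densities $p_\theta(\lambda)$ that are twice differentiable in $\theta$, with $|\partial_\theta^2p|\leq D(\lambda)$ and $\int D\,dm<\infty$. Positivity and Taylor's formula give Glaeser's inequality $(\partial_\theta p)^2\leq2Dp$. Then $1-F(\psi_0,\psi_\theta)\leq\frac14\theta^2\int D\,dm$, which contradicts (\ref{eq:qubit}).

To find out how much continuity remains possible, we use the following quantity.

\begin{definition}[Modulus of continuity]
For $0<\delta\leq1$, the modulus of a model is $\Delta(\delta)=\sup\{1-F(\psi,\phi):|\ip\psi\phi|\geq1-\delta\}$.
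\end{definition}

For a qubit with projective measurements, the optimal modulus is exactly $\Phi(2\delta-\delta^2)=(\frac12+o(1))\,\delta\ln(1/\delta)$. In general its order is
\begin{equation}
G_d(\delta)=\min\Big\{1,\;d^2\delta\,\ln\Big(e+\frac1{d^2\delta}\Big)\Big\}.
\end{equation}

\begin{theorem}
There is a universal constant $c>0$ such that every model reproducing the projective measurements in dimension $d\geq2$ has $\Delta(\delta)\geq c\,G_d(\delta)$ for all $0<\delta\leq1$. If $F$ is a measurable function of the two states, the same bound holds for the mean of $1-F$ over uniformly random pairs at distance exactly $\delta$.
\end{theorem}

The proof rests on an inequality of Hardy type, established in Appendix~A. For a finitely supported $u:\mathbb Z^n\to\mathbb R$, let $\cE(u)=\sum_{x\sim y}(u(x)-u(y))^2$, where the sum counts each nearest-neighbour edge once. For $z\in S\subset\mathbb Z^n$, let $q_S(z,t)$ be the fraction of sign vectors $a\in\{\pm1\}^n$ such that $a\cdot(x-z)<t$ for all $x\in S$.

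\begin{lemma}
There are universal constants $\gamma>0$ and $n_0$ with the following property. If $n\geq n_0$, $S\subset\mathbb Z^n$ is finite, and $u$ vanishes outside $S$, then
\begin{equation}\label{eq:hardy}
\cE(u)\geq\gamma n^3\sum_{z\in S}u(z)^2\sum_{t\in\{n,2n,4n,\dots\}}\frac{\min\{1,n\,q_S(z,t)\}}{t^2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem 2]
We place states on a grid and use outcomes that are forbidden on entire hyperplanes of the grid. An ontic state that can produce such an outcome has density zero on the hyperplane. The Born rule fixes how often this happens at each length scale, and the Lemma adds up the cost in fidelity over the scales.

Enlarge $n_0$ so that $n_0\geq200/\gamma$. For $d\leq4n_0$ the result follows from Theorem~1, which gives $1-F\geq\frac\delta4\ln(16e/\delta)\geq G_d(\delta)/(4d^2)$ for every pair at distance $\delta$. Otherwise let $n$ be the power of two with $2n<d\leq4n$, and choose orthonormal vectors $\ket0,\dots,\ket{2n}$.

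\emph{States.} Put $h=\min\{\sqrt\delta,1/(2n)\}$, $R=\lfloor1/(2h\sqrt n)\rfloor\geq1/(4h\sqrt n)$, and $B=\{-R,\dots,R\}^n$. For $x\in B$ we have $h|x|\leq1/2$. Define
\[
\ket{\psi_x}=\frac{\ket0+h\sum_{i=1}^nx_i\ket i}{\sqrt{1+h^2|x|^2}},
\]
and write $p_x$ for its density. For neighbours $x\sim y$, the unnormalized vectors have norm at least one and differ by a vector of norm $h$. Hence $1-|\ip{\psi_x}{\psi_y}|^2\leq h^2$, and neighbouring states are at distance at most $\delta$.

\emph{Measurements.} Let $\mathcal T$ be the set of $t\in\{n,2n,4n,\dots\}$ with $t\leq1/(2h)$. Fix $z\in B$ and $t\in\mathcal T$. Multiply the columns of an $n\times n$ Hadamard matrix by independent uniform signs. Its rows $a_1,\dots,a_n$ remain orthogonal, and each is uniform on $\{\pm1\}^n$. Set
\[
b_j=\frac{h(a_j\cdot z+t)}{\sqrt n},\qquad
\ket{v_j}=\frac1{\sqrt2}\Big(\frac1{\sqrt n}\sum_{i=1}^na_{ji}\ket i-b_j\ket0\Big).
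\]
The Gram matrix of the $v_j$ is $(I+bb^T)/2$. It is at most $I$, because $|b|\leq h|z|+ht\leq1$. We can therefore make the $v_j$ orthonormal by adding components along $\ket{n+1},\dots,\ket{2n}$, and then complete them to a basis $M$. For $j\leq n$ and $x\in B$,
\begin{equation}\label{eq:born}
P(j|M,\psi_x)=\frac{h^2\,(a_j\cdot(x-z)-t)^2}{2n\,(1+h^2|x|^2)} .
\end{equation}
Only finitely many states and measurements are involved. After discarding one null set, we thus have $\xi(j|M,\lambda)p_x(\lambda)=0$ whenever $a_j\cdot(x-z)=t$.

\emph{Supports.} Suppose $p_z(\lambda)>0$, and let $S(\lambda,z)$ be the connected component of $z$ in $\{x\in B:p_x(\lambda)>0\}$. The integer $a_j\cdot(x-z)$ changes by $\pm1$ along each edge. If $\xi(j|M,\lambda)>0$, it never equals $t$ on this component, so it is less than $t$ throughout. Averaged over the signs, $\sum_{j\leq n}\xi(j|M,\lambda)$ is therefore at most $\min\{1,n\,q_{S(\lambda,z)}(z,t)\}$. Summing (\ref{eq:born}) over $j$ at $x=z$ gives
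\begin{equation}\label{eq:support}
\int p_z(\lambda)\min\{1,n\,q_{S(\lambda,z)}(z,t)\}\,dm\geq\tfrac25h^2t^2 .
\end{equation}

\emph{Summing the scales.} Let $f(x)=\prod_iR^{-1/2}\cos(\pi x_i/2R)$ on $B$, and $f=0$ elsewhere. Then $\sum_xf(x)^2=1$ and $\cE(f)=2n(1-\cos(\pi/2R))\leq40n^2h^2$. Put $u_\lambda(x)=f(x)\sqrt{p_x(\lambda)}$ on $B$, and zero elsewhere. No edge joins two different components, so $\cE(u_\lambda)$ is the sum of the energies of its restrictions to the components. Applying the Lemma to each and using (\ref{eq:support}), we get
\[
\int\cE(u_\lambda)\,dm\geq\tfrac25\gamma n^3h^2|\mathcal T| .
\]
On the other hand, expanding the squares gives
\[
\int\cE(u_\lambda)\,dm=\cE(f)+2\sum_{x\sim y}f(x)f(y)\big(1-F(\psi_x,\psi_y)\big).
\]
Since $|\mathcal T|\geq1$ and $n\geq200/\gamma$, it follows that
\begin{equation}\label{eq:edges}
\frac1n\sum_{x\sim y}f(x)f(y)\big(1-F(\psi_x,\psi_y)\big)\geq\frac\gamma{10}\,n^2h^2|\mathcal T| .
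\end{equation}
The weights on the left sum to at most one, so the left side is at most $\Delta(\delta)$. If $h=\sqrt\delta$, then $n^2h^2\geq d^2\delta/16$ and $|\mathcal T|\geq\max\{1,\log_2(1/(d\sqrt\delta))\}$. Otherwise $n^2h^2=1/4$. In both cases the right side is at least a universal multiple of $G_d(\delta)$.

\emph{Random pairs.} Let $\bar\Delta(\delta)$ be the mean of $1-F$ at distance $\delta$. Two states at distance $\delta'\leq\delta$ have a third state at distance exactly $\delta$ from both: rotate their midpoint towards a vector orthogonal to both. The triangle inequality for $\sqrt{1-F}$, averaged over unitary images of this triple, gives $\bar\Delta(\delta')\leq4\bar\Delta(\delta)$. Now (\ref{eq:edges}) holds for every unitary image of the grid, and the average of its left side is at most $4\bar\Delta(\delta)$.
\end{proof}

Our third result shows that neither the factor $d^2$ nor the logarithm can be increased.

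\begin{theorem}
There is a universal constant $C$ such that, for every $d\geq2$, some model reproduces all POVMs with finitely many outcomes and has $\Delta(\delta)\leq C\,G_d(\delta)$ for all $0<\delta\leq1$. Its measures $\mu_\psi$ are unitarily covariant, and for states at distance $\delta$ they differ by at most $Cd\sqrt\delta$ in total variation.
\end{theorem}

\begin{proof}
The ontic state will describe $\psi$ to a random resolution, and the contributions of successive resolutions will telescope to the Born rule.

For $0<r<1$, an \emph{$r$-sample} of $\psi$ is a random pure state $\chi$ whose density with respect to the invariant measure is proportional to $(r^2-1+|\ip\chi\psi|^2)_+^2$. Appendix~B verifies three facts, where $v$ is any unit vector and $b=r^2/(d+2)$.
\begin{itemize}
\item[(a)] The numbers $|\ip v\chi|$ and $|\ip v\psi|$ differ by at most $r$.
\item[(b)] The estimator $y=(|\ip v\chi|^2-b)/(1-db)$ has mean $|\ip v\psi|^2$.
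\item[(c)] If $|\ip\psi\phi|=\cos\theta$ with $0\leq\theta\leq\pi/2$, the laws of the $r$-samples of $\psi$ and $\phi$ have infidelity at most $(d+1)\theta^2/(2r^2)$.
\end{itemize}

\emph{Preparations.} Put $r_k=2^{-k}/\sqrt{512d}$ and $\eta_k=48r_k^2$ for $k\geq0$. Let $w_0=7/8$, and let $w_k=d\eta_{k-1}=\frac38 4^{-k}$ for $k\geq1$. These weights sum to one. The ontic state consists of a level $k$, drawn with probability $w_k$, and the following independent samples of $\psi$. At every level it contains an $r_0$-sample $\chi_*$ and an $r_k$-sample $\chi_k$. If $k\geq1$, it also contains an $r_{k-1}$-sample $\chi_{k-1}$ and a second $r_k$-sample $\chi_k'$.

\emph{Responses.} By refining and then merging outcomes, it suffices to treat effects $e_j\proj{v_j}$ with unit vectors $v_j$. Then $\sum_je_j=d$. Let $y_{k,j}$ be the estimator (b) formed from $\chi_k$ and $v_j$. Define $g_{0,j}=(y_{0,j}-\eta_0)_+$ and, for $k\geq1$,
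\begin{equation}\label{eq:g}
g_{k,j}=\begin{cases}
\min(y_{k-1,j},\eta_{k-1})-\min(y_{k,j},\eta_k)&\text{if }|\ip{v_j}{\chi_k'}|\geq10r_k,\\[2pt]
(y_{k,j}-\eta_k)_+-(y_{k-1,j}-\eta_{k-1})_+&\text{otherwise.}
\end{cases}
\end{equation}
The two expressions differ by $y_{k-1,j}-y_{k,j}$, which has mean zero and is independent of $\chi_k'$. Hence $\Ex g_{k,j}=A_k-A_{k-1}$, where $A_k=\Ex(y_{k,j}-\eta_k)_+$. By (a), $A_k\to|\ip{v_j}\psi|^2$, so
\begin{equation}\label{eq:tele}
\sum_{k\geq0}\Ex g_{k,j}=|\ip{v_j}\psi|^2 .
\end{equation}
Next put $x_j=|\ip{v_j}{\chi_*}|^2$. Let $\pi_j$ be the probability distribution that is proportional to $e_jx_j$ on the outcomes with $x_j\geq1/(2d)$, and zero on the others. The others contribute at most $1/2$ to $\sum_je_jx_j=1$, so $\pi_j\leq2e_jx_j$. The response at level $k$ is defined by
\begin{equation}\label{eq:response}
w_k\,\xi(j|M,\lambda)=e_jg_{k,j}+\Big(w_k-\sum_ie_ig_{k,i}\Big)\pi_j .
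\end{equation}
Clearly $\sum_j\xi(j|M,\lambda)=1$.

\emph{Positivity.} At every level $db\leq2^{-10}$. Let $k\geq1$ and $r=r_k$; then $b\leq r^2$ for both estimators in (\ref{eq:g}). In the first case of (\ref{eq:g}), fact (a) shows that $|\ip{v_j}{\chi_{k-1}}|$ and $|\ip{v_j}{\chi_k}|$ are at least $7r$. Both estimators are then at least $48r^2=\eta_k$. In the second case both amplitudes are at most $13r$, and both estimators are at most $192r^2=\eta_{k-1}$. Either way $0\leq g_{k,j}\leq\eta_{k-1}$. Thus $\sum_ie_ig_{k,i}\leq w_k$, and (\ref{eq:response}) is nonnegative.

For $k=0$ we have $\sum_ie_ig_{0,i}\leq1/(1-db)\leq9/8$, so the coefficient of $\pi_j$ is at least $-1/4$. If $\pi_j>0$, then $x_j\geq256r_0^2$, and (a) gives $|\ip{v_j}{\chi_0}|\geq\sqrt{x_j}-2r_0\geq\frac78\sqrt{x_j}$. Hence $g_{0,j}\geq\frac{49}{64}x_j-49r_0^2\geq x_j/2$ and $e_jg_{0,j}\geq\pi_j/4$. Again (\ref{eq:response}) is nonnegative.

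\emph{Born rule.} Take expectations in (\ref{eq:response}) and sum over $k$. Since $\pi_j$ is independent of the $g_{k,i}$, Eq.~(\ref{eq:tele}) gives
\[
P(j|M,\psi)=e_j|\ip{v_j}\psi|^2+\Big(1-\sum_ie_i|\ip{v_i}\psi|^2\Big)\Ex\pi_j=e_j|\ip{v_j}\psi|^2 .
\]

\emph{Continuity.} Let $\psi,\phi$ be at distance at most $\delta$, so that $\theta^2\leq\pi^2\delta/4$, and put $\kappa=2^{12}d^2\delta$. Level $k$ holds at most four samples, each of radius at least $r_k$. Infidelity is subadditive on product measures, so by (c) the infidelity at level $k$ is at most $\min(1,4^k\kappa)$. The weights do not depend on the state and satisfy $w_k\leq4^{-k}$. For $\kappa\leq1$ we obtain
\begin{equation}\label{eq:sum}
1-F\leq\sum_{k\geq0}\min(4^{-k},\kappa)\leq\kappa\Big(\log_4\frac1\kappa+\frac73\Big).
\end{equation}
For $\kappa>1$ we use $1-F\leq1\leq2^{12}G_d(\delta)$. Finally, total variation is at most $\sqrt{2(1-F)}$. Applying this at each level bounds it by $\sum_k4^{-k}\sqrt{2\cdot4^k\kappa}=2\sqrt{2\kappa}$.
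\end{proof}

Telescoping over a random resolution is a known device in unbiased estimation \cite{RG}. Castellano, Sekatski, and Brunner used it to simulate a $d$-level system with finite expected communication \cite{CSB}. They use resolution $r$ with probability proportional to $r$. Such weights would make the sum in (\ref{eq:sum}) of order $\sqrt\delta$. The choice (\ref{eq:g}) reduces the probability to order $dr^2$, which is what matches Theorem~2.

Theorem~1 is the best suited to experiment, since it uses two preparations of a qubit and tolerates noise. Suppose a model reproduces each probability of the binary tests to within $\epsilon$. The bound on $O_s$ then increases by at most $2\epsilon\cosh s$. The integrand in (\ref{eq:rep}) is nonnegative, so we may keep only $|s|\leq1$. This removes at most $\int_1^\infty\sigma\,ds/(2\sinh s)=\frac\sigma2\ln\coth\frac12$ from (\ref{eq:integral}). Since $16e\tanh^2\frac12>9$ and $2\sinh1<3$,
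\begin{equation}
1-F\geq\frac\sigma4\ln\frac9\sigma-3\epsilon .
\end{equation}
Taking $\sigma=\epsilon$ shows that a regular model of accuracy $\epsilon$ needs $L\geq\frac14\ln(9/\epsilon)-3$. Our proof of Theorem~2 uses exact zeros, and we make no robustness claim for it.

\emph{Discussion.}
PPM proposed testing the epistemic view by asking how the ensemble responds to a small change of $\psi$. For one system, with the response measured by fidelity, the answer is the function $G_d$. Continuous models exist in every finite dimension, and they can even be Lipschitz in total variation. Regular models do not exist: for small $\delta$, the worst-case classical infidelity exceeds the quantum one by at least a factor of order $d^2\ln(1/(d^2\delta))$, and this order is attained.

The logarithm comes from the quadratic zeros of the Born rule. An outcome that is impossible for one state has probability of order $r^2$ for states at angle $r$ from it. With at least that probability, the ontic state must therefore resolve the angle $r$. Doing so costs Fisher information of order $r^{-2}$, so every dyadic scale contributes equally.

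Our constants $c$ and $C$ are far apart. In particular, at $\delta\approx d^{-2}$ Theorem~2 asserts a constant loss of fidelity, not a fidelity close to zero. The exact coefficient of $\delta\ln(1/\delta)$, which is $1/2$ for a qubit with projective measurements, remains open for $d\geq3$ and for qubit POVMs.

\appendix

\section{A Hardy inequality on the lattice}

Here we prove the Lemma. Hardy weights defined by averaging over directions go back to Davies \cite{Davies}. The tools below are standard: a ground-state substitution, concentration on the cube, and IMS localization \cite{CFKS}. Concentration supplies the factor $n^3$, where a single supporting hyperplane would give only $n$.

For $z\in S$ and $a\in\{\pm1\}^n$, let $\rho_a(z)=1+\max_{x\in S}a\cdot(x-z)$. This is a positive integer, and for integer $t$ the number $q_S(z,t)$ is the fraction of $a$ with $\rho_a(z)\leq t$. Define
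\[
\rho(z)=\min_a\rho_a(z),\qquad\ell(z)=\min\{t\in\mathbb N:q_S(z,t)\geq n^{-3}\},\qquad W(z)=\ell(z)+n .
\]
Each $\rho_a$ changes by one along an edge of $S$, so $W$ changes by at most one. Moreover $\min\{1,nq_S(z,t)\}\leq\mathbf 1[t\geq\ell(z)]+n^{-2}\,\mathbf 1[t\geq\rho(z)]$. Summing geometric series over $t\in\{n,2n,\dots\}$ gives
\[
n^3\sum_t\frac{\min\{1,nq_S(z,t)\}}{t^2}\leq\frac{16}3\frac{n^3}{W(z)^2}+\frac43\frac n{\rho(z)^2}.
\]
The Lemma therefore holds with $\gamma=2^{-23}$ once we show that, for large $n$,
\begin{equation}\label{eq:two}
\cE(u)\geq\frac n4\sum_{z\in S}\frac{u(z)^2}{\rho(z)^2}
\qquad\text{and}\qquad
\cE(u)\geq2^{-20}n^3\sum_{z\in S}\frac{u(z)^2}{W(z)^2}.
\end{equation}

\emph{Step 1: the first inequality.}
Write $\cE(u)=2n\sum_zu(z)^2-2\sum_{x\sim y}u(x)u(y)$. On each edge inside $S$, use
\[
2u(x)u(y)\leq u(x)^2\sqrt{\rho(y)/\rho(x)}+u(y)^2\sqrt{\rho(x)/\rho(y)} .
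\]
Fix $z$ and choose $a$ with $\rho_a(z)=\rho(z)$. A neighbour $y\in S$ has $\rho(y)\leq\rho(z)-a\cdot(y-z)$. Along each axis, $a\cdot(y-z)$ is $1$ for one lattice neighbour and $-1$ for the other. The coefficient of $u(z)^2$ is thus at least
\[
n\Big(2-\sqrt{1+1/\rho(z)}-\sqrt{1-1/\rho(z)}\Big)\geq\frac n{4\rho(z)^2}.
\]

\emph{Step 2: a single scale.}
We claim that if $n$ is large, $T\geq n$, and $v$ is supported in $\{z\in S:\ell(z)\leq T\}$, then
\begin{equation}\label{eq:scale}
\cE(v)\geq2^{-15}\,\frac{n^3}{T^2}\sum_zv(z)^2 .
\end{equation}
Normalize $\sum_zv(z)^2=1$ and put $N=\lceil8T/n\rceil\leq9T/n$. Let $Y_i=\tau_i\zeta_i$, where the $\tau_i$ are uniform signs, the $\zeta_i\in\{0,1\}$ have mean $1/4$, and all are independent.

Fix $z$ in the support of $v$. The set $A=\{a:\rho_a(z)\leq T\}$ has density at least $n^{-3}$ in the cube. If $z+NY\in S$, then $a\cdot Y<n/8$ for all $a\in A$. But $a\cdot Y\geq\sum_i\zeta_i-2d_H(a,\tau)$, where $d_H$ is the Hamming distance. So either $\sum_i\zeta_i<3n/16$ or $d_H(\tau,A)>n/32$. By Hoeffding's inequality, the first event has probability at most $e^{-n/128}$. For the second we use the concentration bound $\Pr[d_H(\tau,A)\geq r]\leq\alpha^{-1}e^{-r^2/n}$, valid for any set $A$ of density $\alpha$ \cite{Talagrand}. For large $n$ this gives
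\[
\Pr[z+NY\in S]\leq e^{-n/128}+n^3e^{-n/1024}\leq2^{-n/1024}.
\]
The operator $(Pv)(z)=\Ex\,v(z+NY)$ has a symmetric kernel. Using $2v(x)v(y)\leq v(x)^2+v(y)^2$ on the support of $v$, we conclude that $\langle v,Pv\rangle\leq2^{-n/1024}$.

For a bound in the other direction, the Fourier multiplier of $P$ is
\[
\prod_i\Big(1-\tfrac12\sin^2\tfrac{N\omega_i}2\Big)\geq2^{-N^2\sum_i\sin^2(\omega_i/2)} .
\]
Here we used $1-x/2\geq2^{-x}$ on $[0,1]$ and $|\sin N\vartheta|\leq N|\sin\vartheta|$. The multiplier of $\cE$ is $4\sum_i\sin^2(\omega_i/2)$, so Jensen's inequality gives $\langle v,Pv\rangle\geq2^{-N^2\cE(v)/4}$. Hence $\cE(v)\geq n/(256N^2)$, which implies (\ref{eq:scale}).

\emph{Step 3: all scales.}
On $S$, put $s=\log_2(W/n)$. For $k\geq0$ let $J_k=\cos[\frac\pi2(s-k)]$ where $|s-k|\leq1$, and $J_k=0$ elsewhere. Then $\sum_kJ_k^2=1$ on $S$, and expanding the squares gives
\begin{equation}\label{eq:ims}
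\sum_k\cE(J_ku)=\cE(u)+\sum_{x\sim y}u(x)u(y)\sum_k\big(J_k(x)-J_k(y)\big)^2 ,
\end{equation}
where only edges inside $S$ contribute to the last term. As a function of $s$, the vector $(J_k)_k$ moves at speed $\pi/2$. Also $|\ln(W(x)/W(y))|\leq(W(x)W(y))^{-1/2}$ on an edge. The inner sum is therefore at most $6/(W(x)W(y))$, and the last term of (\ref{eq:ims}) is at most $6n\sum_zu^2/W^2$.

On the support of $J_k$, the number $T=2^{k+1}n$ satisfies $\ell\leq T\leq4W$. By (\ref{eq:scale}), $\cE(J_ku)\geq2^{-19}n^3\sum_zJ_k^2u^2/W^2$. Summing over $k$ gives $\cE(u)\geq(2^{-19}n^3-6n)\sum_zu^2/W^2$. For large $n$ this yields the second inequality in (\ref{eq:two}). \qed

\section{Properties of the samples}

Let $\chi$ be an $r$-sample of $\psi$ and put $s=1-|\ip\chi\psi|^2\leq r^2$.

(a) The angles $\alpha=\arccos|\ip v\chi|$ and $\beta=\arccos|\ip v\psi|$ lie in $[0,\pi/2]$. By the triangle inequality for the Fubini--Study metric, they differ by at most $\arcsin\sqrt s$. Hence $|\cos\alpha-\cos\beta|\leq\sin|\alpha-\beta|\leq r$.

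(b) Under the invariant measure, $s$ has density proportional to $s^{d-2}$. For an $r$-sample, $X=s/r^2$ thus has the $\mathrm{Beta}(d-1,3)$ law, and $\Ex s=(d-1)b$. The law of $\chi$ is invariant under the unitaries that fix $\psi$. Therefore $\Ex\proj\chi=(1-db)\proj\psi+bI$, which is (b).

(c) The square root of the density is $u_\psi(\chi)=Z^{-1/2}(r^2-s)_+$, with $Z$ independent of $\psi$. It is Lipschitz in $\psi$. In the Fubini--Study metric, $|\nabla_\psi s|^2=4s(1-s)\leq4s$, so
\[
\int|\nabla_\psi u_\psi|^2\,d\chi\leq\frac4{r^2}\,\Ex\frac X{(1-X)^2}=\frac{2(d-1)(d+1)}{r^2}.
\]
By symmetry, the $2(d-1)$ real tangent directions contribute equally. The derivative in any unit direction thus has squared $L^2$ norm at most $(d+1)/r^2$. Integrating along a geodesic gives $\|u_\psi-u_\phi\|_2^2\leq(d+1)\theta^2/r^2$, which is (c).

\section{Relation to $\delta$-continuity and separability}

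Regularity and $\delta$-continuity are different conditions. The first bounds how fast the distributions of two states separate. The second asks that all states in a ball share ontic states, with no lower bound on their probability.

The model of Theorem~3 is $\delta$-continuous. Consider the level-zero ontic states whose two samples lie within angle $r_0/2$ of $\psi$. They form a set of positive measure, on which every state within angle $r_0/2$ of $\psi$ has positive density. This gives $\delta=1-\cos(r_0/2)$, which has the order $1/d$ of the PPM bound. So $\delta$-continuity for an unspecified $\delta>0$ gives no contradiction for a single system in any finite dimension, whereas regularity does.

PPM use separability through the following consequence.
\begin{itemize}
\item[(S)] If finitely many states satisfy $\int\min_kp_{\psi_k}\,dm>0$, then so do their $n$-fold copies $\psi_k^{\otimes n}$, for every $n$.
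\end{itemize}
Combining their tensor-power argument with a counting step like that of \cite{BCLM} extends their theorem to qubits. It also shows that (S) is incompatible even with pairwise overlap around a single state.

\begin{theorem}
Let $d\geq2$. If a model satisfies (S) and reproduces the measurements on any number of copies, then each $\psi$ has $F(\psi,\phi)>0$ for at most countably many $\phi$. In particular $\Delta(\delta)=1$ for all $\delta$.
\end{theorem}

\begin{proof}
Suppose three pure states have squared overlaps $x_1,x_2,x_3$ with $\sum_ix_i<1$ and $(1-\sum_ix_i)^2>4x_1x_2x_3$. Then there is a three-outcome measurement whose $k$th outcome never occurs for the $k$th state \cite{CFS}, and so $\int\min_kp_{\psi_k}\,dm=0$. The $n$-fold copies of any three distinct states meet these conditions for large $n$. By (S), no three distinct states have a common overlap.

For $\phi\neq\psi$, take the part of $\mu_\phi$ that is absolutely continuous with respect to $\mu_\psi$, and let $A_\phi$ be the set where its density is positive. Then $F(\psi,\phi)>0$ exactly when $\mu_\psi(A_\phi)>0$. We have just shown that $\mu_\psi(A_\phi\cap A_{\phi'})=0$ for $\phi\neq\phi'$. Only countably many such sets can have positive probability.
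\end{proof}

\end{document}
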